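\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\at}{\mathfrak a}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title[Hoeffding inequalities for almost orthogonal atoms]{A short proof of the multi-parameter Hoeffding inequalities for almost orthogonal atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification:} 42B25, 60G48.}
\thanks{{\it Key words:} Hoeffding inequality; square function; almost orthogonality; stopping time.}

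\begin{document}

\begin{abstract}
We give a short, self-contained proof of the one- and multi-parameter Hoeffding inequalities of Li, Pipher and Wu for almost orthogonal atoms on spaces of homogeneous type. One stopping time and an induction on the number of generations yield a maximal inequality of Rubin type for atoms with values in any normed space. The bi-parameter theorem then follows from a union bound.

As an application, we recover the sharp-order $L^p$ lower bounds for the associated square functions, with explicit constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}\label{sec:1}

\subsection{Background and aim}
Hoeffding's inequality \cite{Hoe} gives Gaussian tails for sums of bounded independent random variables. Its counterpart for a dyadic martingale $F$ of mean zero on $[0,1]$, with square function $S$, is Rubin's inequality
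\begin{equation}\label{eq:Rubin}
 \int_0^1\exp\Big(\alpha F-\frac{\alpha^2}{2}S^2\Big)\dd x\le 1,\qquad \alpha>0.
\end{equation}
Chang, Wilson and Wolff \cite{CWW} proved a version in $\mathbb R^d$, where each martingale difference enters the square function through its supremum on a cube. Pipher \cite{Pi} obtained the bi-parameter estimate on $[0,1]^2$ by means of an intermediate square function; see also \cite{FP}. Ivanisvili and Treil \cite{IT} removed the suprema in one parameter. They showed that \eqref{eq:Rubin} holds for the pointwise square function, with $1/(4\theta)$ in place of $1/2$, if each child carries at least a fraction $\theta$ of the measure of its parent. These proofs use the cancellation of the martingale differences.

Li, Pipher and Wu \cite{LPW} replaced cancellation by almost orthogonality and treated products of spaces of homogeneous type. Their proof separates large atoms from small ones. It handles the former by an iteration over generations, and the latter by a John--Nirenberg inequality and a decomposition into layers. This gives a bound in terms of $\|S\|_{L^\infty}$. Orlicz estimates and $A_1$ weights turn it into an $L^p$ bound, from which a power series expansion recovers the Hoeffding inequality. For two parameters, the first stages are carried out again for the intermediate square function. The iteration through Hilbert-valued estimates is developed further by Han, Li, Wick and Wu \cite{HLWW} for flag square functions. Their Appendix~A, which we have consulted only in part, also concerns almost orthogonal families.

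Our aim is to replace this chain of arguments by one induction. We prove an inequality of the form \eqref{eq:Rubin} directly. It is stronger than the one-parameter statements in \cite{LPW}, and it reproduces itself when we restart at a stopping cube. Its proof uses only the triangle inequality in the range of the atoms, so it also covers the intermediate square function.

\subsection{Statement of main results}
Let $(X,\rho,\mu)$ be a space of homogeneous type with a system of dyadic cubes. Let $Ch(P)$ be the set of children of a cube $P$, and $Ch^{(k)}(P)$ the set of its descendants $k$ generations below. By doubling (see Section~\ref{sec:2}), there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:theta}
 \mu(P')\ge\theta\,\mu(P)\qquad\text{for all }P'\in Ch(P).
\end{equation}
Fix a cube $Q$ and an integer $N\ge0$, and put $\T=\bigcup_{k=0}^N Ch^{(k)}(Q)$.

\begin{thmA}\label{thm:A}
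Let $\{\at_P\}_{P\in\T}$ be functions with values in a normed space $(Y,|\cdot|)$ such that
\begin{itemize}
\item[\bf(P1)] $\at_P$ vanishes outside $P$;
\item[\bf(P2)] $\at_P$ is constant on each child of $P$;
\item[\bf(P3)] for every $R\in\T$ and every $\G\subseteq\{P\in\T:P\subseteq R\}$,
\[
 \frac1{\mu(R)}\int_R\Big|\sum_{P\in\G}\at_P\Big|\dd\mu
 \le C_1\Big\|\Big(\sum_{P\in\G}|\at_P|^2\Big)^{1/2}\Big\|_{L^\infty(R)}.
\]
\end{itemize}
Set $K=12(C_1+\theta^{-1/2})$, $L=8K^2$, and
\[
 F=\sum_{P\in\T}\at_P,\qquad
 F^*=\max_{0\le m\le N}\Big|\sum_{k=0}^m\sum_{P\in Ch^{(k)}(Q)}\at_P\Big|,\qquad
 S=\Big(\sum_{P\in\T}|\at_P|^2\Big)^{1/2}.
\]
Then, for all $\alpha>0$,
\begin{equation}\label{eq:main}
 \int_Q\exp\big(\alpha F^*-K^2\alpha^2S^2\big)\dd\mu\le2\mu(Q).
\end{equation}
Consequently,
\begin{gather}
 \int_Q\exp(\alpha|F|)\dd\mu\le3\int_Q\exp(L\alpha^2S^2)\dd\mu,\label{eq:Hoeffding}\\
 \int_Q\exp\bigg(\frac{|F|^2}{L\|S\|_{L^\infty(Q)}^2}\bigg)\dd\mu\le3\mu(Q).\label{eq:CWW}
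\end{gather}
\end{thmA}

For scalar atoms, \eqref{eq:Hoeffding} and \eqref{eq:CWW} are the conclusions of \cite[Theorem~A]{LPW}. That theorem assumes {\bf(P3)} with the $L^2$ mean on the left, which implies our hypothesis. Its authors also remark that the $L^1$ mean suffices.

Next take two spaces $(X_j,\rho_j,\mu_j)$, with cubes $Q_j$ and corresponding families $\T_j$, $j=1,2$. Let $\theta$ satisfy \eqref{eq:theta} in both. The following is \cite[Theorem~B]{LPW}, with explicit constants.

\begin{thmA}\label{thm:B}
Let $\at_{P_1\times P_2}$, $P_j\in\T_j$, be scalar functions such that
\begin{itemize}
\item[\sf(P1)] $\at_{P_1\times P_2}$ vanishes outside $P_1\times P_2$;
\item[\sf(P2)] $\at_{P_1\times P_2}$ is constant on each product of a child of $P_1$ and a child of $P_2$;
\item[\sf(P3)] for all $R_j\in\T_j$ and every collection $\G$ of rectangles $P_1\times P_2\subseteq R_1\times R_2$ with $P_j\in\T_j$, the sums $A^{\G}_{P_1}=\sum_{P_2:\,P_1\times P_2\in\G}\at_{P_1\times P_2}$ satisfy
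\begin{align}
 \int_{R_1}\Big|\sum_{P_1}A^\G_{P_1}\Big|^2\dd\mu_1
 &\le C_2^2\int_{R_1}\sum_{P_1}|A^\G_{P_1}|^2\dd\mu_1,\label{eq:P3a}\\
 \int_{R_2}|A^\G_{P_1}|^2\dd\mu_2
 &\le C_2^2\int_{R_2}\sum_{P_2:\,P_1\times P_2\in\G}|\at_{P_1\times P_2}|^2\dd\mu_2,\label{eq:P3b}
\end{align}
the first for each fixed $x_2\in R_2$, the second for each fixed $P_1$ and $x_1\in P_1$.
\end{itemize}
Set $K=12(C_2+\theta^{-1/2})$, $L=8K^2$, $F=\sum_{P_1,P_2}\at_{P_1\times P_2}$ and $S^2=\sum_{P_1,P_2}|\at_{P_1\times P_2}|^2$. Then
\begin{equation}\label{eq:B}
 \int_{Q_1\times Q_2}\exp\bigg(\frac{|F|}{L\|S\|_{L^\infty(Q_1\times Q_2)}}\bigg)\dd\mu_1\dd\mu_2
 \le5\,\mu_1(Q_1)\mu_2(Q_2).
\end{equation}
\end{thmA}

The version for any number of parameters is Proposition~\ref{prop:multi}.

\begin{remark}
To prove \eqref{eq:main} after rescaling, we stop when the partial sum exceeds a fixed level or its square function exceeds $1$. The last atom may be arbitrarily large, but the term $-S^2$ in the exponent absorbs it. The same term gains a factor $2$ on every stopping cube where the square function exceeds $1$. The other stopping cubes fill at most half of $Q$, and this closes the induction.
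\end{remark}

\begin{remark}
Several ideas used here have earlier sources. Bounding an exponential integral by itself through one stopping time is a familiar way to prove the John--Nirenberg inequality; see \cite{Jo}. The passage from an $L^\infty$ hypothesis such as {\bf(P3)} to stronger estimates belongs to the extrapolation theory of Burkholder and Gundy \cite{BG}, Hitczenko \cite{Hi} and Geiss \cite{Ge}. For real martingale differences, \eqref{eq:main} with $|F|$ in place of $F^*$ follows from \cite[Theorem~2.1]{IT}, with a better constant. The intermediate square functions and their reading as $\ell^2$ norms are taken from \cite{Pi,FP,LPW}. Our contribution is the argument of Section~\ref{sec:3}, which keeps $S^2$ in the exponent throughout and needs no cancellation. None of the results just mentioned is used in the proofs.
\end{remark}

\subsection{Applications}
The maximal function in \eqref{eq:main} gives quick access to the $L^p$ bounds of \cite[Propositions~1.5 and~1.6]{LPW}.

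\begin{proposition}\label{prop:Lp}
Let $1\le p<\infty$. In the setting of Theorem~\ref{thm:A},
\begin{equation}\label{eq:Lp}
 \|F^*\|_{L^p(Q)}\le24K\sqrt p\,\|S\|_{L^p(Q)}.
\end{equation}
In the setting of Theorem~\ref{thm:B} $(n=2)$ or of Proposition~\ref{prop:multi},
\begin{equation}\label{eq:Lpn}
 \|F\|_{L^p(Q_1\times\dots\times Q_n)}\le(24K)^np^{n/2}\|S\|_{L^p(Q_1\times\dots\times Q_n)}.
\end{equation}
\end{proposition}

The transfer of these dyadic bounds to area integrals on Shilov boundaries in \cite[Section~5]{LPW} is a separate argument, which we do not revisit.

\subsection{Outline}
Section~\ref{sec:2} fixes notation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:3}, Theorem~\ref{thm:B} and its multi-parameter form in Section~\ref{sec:4}, and Proposition~\ref{prop:Lp} in Section~\ref{sec:5}.

\section{Notation and Preliminaries}\label{sec:2}

\subsection{Systems of dyadic cubes}
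As in \cite{LPW}, we use the cubes of \cite{Ch,HK}. Each cube is the disjoint union of its children. Moreover, there are constants $c,C>0$ and $0<\delta<1$ such that each cube $P$ of generation $k$ satisfies $B(x_P,c\delta^k)\subseteq P\subseteq B(x_P,C\delta^k)$ for some point $x_P$. A child $P'$ therefore contains a ball of which a fixed dilate contains $P$, and doubling gives \eqref{eq:theta}. From now on we use only the nesting of the cubes, \eqref{eq:theta}, and $0<\mu(Q)<\infty$.

Cubes of different generations are regarded as different, even if they coincide as sets. Thus $R\subsetneq P$ means that $P$ is a strict ancestor of $R$. Every function below takes finitely many values, so all integrals are finite. If $S\equiv0$, then $F\equiv0$, and we read the quotient of the two as zero. We shall often use the identity
\begin{equation}\label{eq:cake}
 \int_Qe^Z\dd\mu=\mu(Q)+\int_0^\infty e^t\mu\{Z>t\}\dd t,\qquad Z\ge0.
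\end{equation}

\subsection{Splitting the sum at a cube}
In the setting of Theorem~\ref{thm:A}, let $R\in Ch^{(k)}(Q)$ with $0\le k\le N+1$. By {\bf(P2)}, the functions
\[
 f_R=\sum_{P\in\T,\ P\supsetneq R}\at_P,\qquad
 s_R=\Big(\sum_{P\in\T,\ P\supsetneq R}|\at_P|^2\Big)^{1/2}
\]
are constant on $R$, and we identify them with their values there. Then $f_Q=0$, $s_Q=0$, and $F^*(x)=\max_{R\ni x}|f_R|$.

The family $\{\at_P:P\in\T,\ P\subseteq R\}$ satisfies {\bf(P1)}--{\bf(P3)} on $R$, with $N-k$ in place of $N$. Let $F_R^*$ and $S_R$ be its maximal function and square function; both vanish if $k=N+1$. If $R\ne Q$ and $|f_P|\le\lambda$ for all $P\supsetneq R$, then
\begin{equation}\label{eq:split}
 F^*\le\lambda+s_R+F_R^*,\qquad S^2=s_R^2+S_R^2\qquad\text{on }R.
\end{equation}
Indeed, the atom of the parent of $R$ has norm at most $s_R$ on $R$, so $|f_R|\le\lambda+s_R$. Each later partial sum is $f_R$ plus a partial sum of the family on $R$.

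\section{One-parameter Hoeffding inequalities: proof of Theorem~\ref{thm:A}}\label{sec:3}

\begin{proof}[Proof of \eqref{eq:main}]
Put $\lambda=2(C_1+\theta^{-1/2})$ and $\eps=1/K=1/(6\lambda)$. Since $\lambda\ge2$, we have $\eps(\lambda+1)\le1/4$. The hypotheses are unchanged when all atoms are multiplied by $K\alpha$, so it is enough to prove
\begin{equation}\label{eq:ind}
 \int_Q\exp(\eps F^*-S^2)\dd\mu\le2\mu(Q).
\end{equation}
We use induction on $N$, for all top cubes at once. The case $N=-1$, in which there are no atoms and $F^*=S=0$, is trivial.

Call $R$ a \emph{stopping cube} if it is maximal among the cubes of $\bigcup_{k=0}^{N+1}Ch^{(k)}(Q)$ with
\[
 |f_R|>\lambda\qquad\text{or}\qquad s_R>1.
\]
The stopping cubes are pairwise disjoint, and $Q$ is not one of them. Let $E$ be the union of those with $s_R\le1$.

\smallskip
\noindent{\bf Step I.} We show that $\mu(E)\le\mu(Q)/2$.

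Divide the cubes of $\T$ that are not contained in a stopping cube into two classes. The class $\mathcal B$ consists of those having a child $P'$ with $s_{P'}>1$, and $\G$ consists of the others. Set
\[
 G=\sum_{P\in\G}\at_P,\qquad \nu=\sum_{P\in\mathcal B}\mathsf 1_P.
\]
If $x$ lies in a cube of $\G$, take the smallest such cube and its child $P'\ni x$. Then $\sum_{P\in\G}|\at_P(x)|^2\le s_{P'}^2\le1$. Hence {\bf(P3)} gives $\int_Q|G|\dd\mu\le C_1\mu(Q)$.

Each cube of $\mathcal B$ has a child that is a stopping cube. These children are disjoint, so \eqref{eq:theta} gives $\int_Q\nu\dd\mu\le\theta^{-1}\mu(Q)$.

Now let $R$ be a stopping cube with $s_R\le1$. The cubes of $\G\cup\mathcal B$ that meet $R$ are exactly its strict ancestors. By the Cauchy--Schwarz inequality,
\[
 \lambda<|f_R|\le|G|+\sum_{P\in\mathcal B}|\at_P|\le|G|+s_R\sqrt\nu\le|G|+\sqrt\nu\qquad\text{on }R.
\]
Integrating over $E$ and using Cauchy--Schwarz once more, we obtain
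\[
 \lambda\,\mu(E)\le(C_1+\theta^{-1/2})\mu(Q)=\frac\lambda2\,\mu(Q).
\]

\smallskip
\noindent{\bf Step II.} We close the induction.

For a stopping cube $R$, \eqref{eq:split} and the induction hypothesis on $R$ give
\[
 \int_R\exp(\eps F^*-S^2)\dd\mu\le2\exp(\eps\lambda+\eps s_R-s_R^2)\,\mu(R).
\]
If $s_R\le1$, the right side is at most $2e^{1/4}\mu(R)$. If $s_R>1$, then $\eps s_R-s_R^2\le\eps-1$, and the right side is at most $e^{1/4}\mu(R)$ because $2<e$. Outside the stopping cubes we have $F^*\le\lambda$, so the integrand is at most $e^{1/4}$. Adding these bounds and using Step~I,
\[
 \int_Q\exp(\eps F^*-S^2)\dd\mu
 \le e^{1/4}\big(2\mu(E)+\mu(Q\setminus E)\big)\le\tfrac32e^{1/4}\mu(Q)\le2\mu(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:Hoeffding} and \eqref{eq:CWW}]
Let $s,t>0$ and take $\alpha=\sqrt{2t}/(Ks)$ in \eqref{eq:main}. Where $F^*>\sqrt{Lt}\,s$ and $S\le s$, the exponent exceeds $4t-2t$. Hence
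\begin{equation}\label{eq:tail}
 \mu\big\{x\in Q:\ F^*>\sqrt{Lt}\,s,\ \ S\le s\big\}\le2e^{-2t}\mu(Q).
\end{equation}
Recall that $|F|\le F^*$. Choosing $s=\|S\|_{L^\infty(Q)}$ and applying \eqref{eq:cake} gives \eqref{eq:CWW}. For an arbitrary $\alpha>0$, choosing $s=\alpha^{-1}\sqrt{t/L}$ gives
\[
 \mu\{\alpha|F|>t\}\le\mu\{L\alpha^2S^2>t\}+2e^{-2t}\mu(Q).
\]
By \eqref{eq:cake}, $\int_Qe^{\alpha|F|}\dd\mu\le\int_Qe^{L\alpha^2S^2}\dd\mu+2\mu(Q)$, which implies \eqref{eq:Hoeffding}.
\end{proof}

\begin{remark}
Neither term of $K$ in \eqref{eq:main} can be improved by more than an absolute factor. Take $Q=[0,1)^d$, $\theta=2^{-d}$, $\alpha=1$ and $h=1/(2K^2)$.

The atoms $\at_P=h\mathsf 1_P$ satisfy {\bf(P3)} with $C_1=\sqrt{N+1}$, and $F-K^2S^2=(N+1)/(4K^2)$. So \eqref{eq:main} forces $K\ge C_1/2$.

Next let $\at_P$ have mean zero and equal $h$ on all children of $P$ but one. Then $C_1=1$ by orthogonality, and $F-K^2S^2=(N+1)/(4K^2)$ on a set of measure $(1-\theta)^{N+1}$. As $N\to\infty$, \eqref{eq:main} forces $(1-\theta)e^{1/(4K^2)}\le1$, whence $K\ge(8\theta)^{-1/2}$.
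\end{remark}

\section{Bi-parameter Hoeffding inequalities: proof of Theorem~\ref{thm:B}}\label{sec:4}

Write $\mathbb P$ for the normalized product measure on $Q_1\times Q_2$, and introduce the intermediate square function
\[
 S_1=\Big(\sum_{P_1\in\T_1}\Big|\sum_{P_2\in\T_2}\at_{P_1\times P_2}\Big|^2\Big)^{1/2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We apply Theorem~\ref{thm:A} once in each variable, with $C_1=C_2$.

For fixed $x_2$, take the scalar atoms $\sum_{P_2}\at_{P_1\times P_2}(\cdot,x_2)$, indexed by $P_1\in\T_1$. Their sum is $F$ and their square function is $S_1$. Condition {\bf(P3)} follows from the Cauchy--Schwarz inequality and \eqref{eq:P3a}, with $R_2=Q_2$ and $\G$ of the form $\G_1\times\T_2$.

For fixed $x_1$, take the $\ell^2(\T_1)$-valued atoms $(\at_{P_1\times P_2}(x_1,\cdot))_{P_1\in\T_1}$, indexed by $P_2\in\T_2$. Their sum has norm $S_1$ and their square function is $S$. Condition {\bf(P3)} follows from the Cauchy--Schwarz inequality and \eqref{eq:P3b}, with $R_1=Q_1$ and $\G$ of the form $\T_1\times\G_2$, summed over $P_1$. In both cases {\bf(P1)} and {\bf(P2)} are immediate.

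Let $\sigma=\|S\|_{L^\infty(Q_1\times Q_2)}>0$. By \eqref{eq:tail} for these two families and Fubini's theorem,
\begin{align*}
 \mathbb P\{|F|>Lt\sigma\}
 &\le\mathbb P\big\{|F|>Lt\sigma,\ S_1\le\sqrt{Lt}\,\sigma\big\}
   +\mathbb P\big\{S_1>\sqrt{Lt}\,\sigma\big\}\\
 &\le4e^{-2t}
\end{align*}
for every $t>0$. Now \eqref{eq:cake} gives \eqref{eq:B}.
\end{proof}

The same argument works for $n$ spaces, with cubes $Q_j$, families $\T_j$ and a common $\theta$. Let $\at_{P_1\times\dots\times P_n}$, $P_j\in\T_j$, be scalar functions that vanish outside their rectangles and are constant on products of children. Let $F$ be their sum, and put
\[
 A_{P_1,\dots,P_j}=\sum_{P_{j+1},\dots,P_n}\at_{P_1\times\dots\times P_n},\qquad
 S_j=\Big(\sum_{P_1,\dots,P_j}|A_{P_1,\dots,P_j}|^2\Big)^{1/2}.
\]
Thus $S_0=|F|$, and $S_n=S$ is the full square function.

\begin{proposition}\label{prop:multi}
Suppose that, for each $1\le k\le n$,
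\begin{equation}\label{eq:P3n}
 \int_R\Big|\sum_{P_k\in\G}A_{P_1,\dots,P_k}\Big|^2\dd\mu_k
 \le C_2^2\int_R\sum_{P_k\in\G}|A_{P_1,\dots,P_k}|^2\dd\mu_k
\end{equation}
for all $R\in\T_k$ and $\G\subseteq\{P\in\T_k:P\subseteq R\}$, all $P_1,\dots,P_{k-1}$, and all values of the variables other than $x_k$. Let $K$ and $L$ be as in Theorem~\ref{thm:B}. Let $\mathbb E_{i,j}$ denote the average over $Q_{i+1}\times\dots\times Q_j$, the other variables being fixed. Then, for $0\le i<j\le n$, $m=j-i$ and $\alpha>0$,
\begin{equation}\label{eq:multiH}
 \mathbb E_{i,j}\exp\big((\alpha S_i)^{2/(m+1)}\big)\le(2m+1)\,\mathbb E_{i,j}\exp\big(L^m\alpha^2S_j^2\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:multiC}
 \mathbb E_{0,n}\exp\bigg(\frac1L\Big(\frac{|F|}{\|S\|_{L^\infty}}\Big)^{2/n}\bigg)\le2n+1.
\end{equation}
\end{proposition}

Condition \eqref{eq:P3n} is the almost orthogonality assumed in \cite[Proposition~4.7]{LPW}, restricted to product collections. Part~(b) of that proposition consists of the cases $(i,j)=(0,n-1)$ and $(n-1,n)$ of \eqref{eq:multiH}. Part~(c) is \eqref{eq:multiC}, and part~(a) is \eqref{eq:Lpn}.

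\begin{proof}
Fix all variables but $x_k$, and consider the atoms
\begin{equation}\label{eq:vector}
 (A_{P_1,\dots,P_k})_{P_1,\dots,P_{k-1}}\in\ell^2(\T_1\times\dots\times\T_{k-1}),\qquad P_k\in\T_k,
\end{equation}
which are scalar if $k=1$. Summing \eqref{eq:P3n} over $P_1,\dots,P_{k-1}$ shows that Theorem~\ref{thm:A} applies to them with $C_1=C_2$. Their sum has norm $S_{k-1}$, and their square function is $S_k$.

Let $s,t>0$, and suppose that $S_i>(Lt)^{m/2}s$ and $S_j\le s$ at some point. Let $k>i$ be the first index with $S_k\le(Lt)^{(j-k)/2}s$ at that point. Then $S_{k-1}>(Lt)^{(j-k+1)/2}s$. Applying \eqref{eq:tail} in $x_k$ for each of the $m$ possible values of $k$, we get
\[
 \mathbb P_{i,j}\big\{S_i>(Lt)^{m/2}s,\ S_j\le s\big\}\le2me^{-2t},
\]
where $\mathbb P_{i,j}$ is the probability measure corresponding to $\mathbb E_{i,j}$. With $(i,j)=(0,n)$ and $s=\|S\|_{L^\infty}$, this and \eqref{eq:cake} give \eqref{eq:multiC}. With $s=\alpha^{-1}L^{-m/2}\sqrt t$ we obtain
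\[
 \mathbb P_{i,j}\big\{(\alpha S_i)^{2/(m+1)}>t\big\}\le\mathbb P_{i,j}\big\{L^m\alpha^2S_j^2>t\big\}+2me^{-2t},
\]
and \eqref{eq:cake} gives \eqref{eq:multiH}.
\end{proof}

\section{Application: sharp \texorpdfstring{$L^p$}{Lp} lower bounds for the square functions}\label{sec:5}

\begin{proof}[Proof of Proposition~\ref{prop:Lp}]
We use the classical good-$\lambda$ argument of \cite{BG,CWW}. Put $\eta=1/(4K\sqrt p)\le1$. For $\lambda>0$, the set $\{F^*>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $|f_R|>\lambda$. For each such cube, \eqref{eq:split} shows that
\[
 R\cap\{F^*>3\lambda,\ S\le\eta\lambda\}\subseteq R\cap\{F_R^*>\lambda,\ S_R\le\eta\lambda\}.
\]
By \eqref{eq:tail} on $R$, with $s=\eta\lambda$ and $t=2p$, the set on the right has measure at most $2e^{-4p}\mu(R)$. Therefore
\[
 \mu\{F^*>3\lambda\}\le\mu\{S>\eta\lambda\}+2e^{-4p}\mu\{F^*>\lambda\}.
\]
Integrating against $p\lambda^{p-1}\dd\lambda$ gives
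\[
 3^{-p}\|F^*\|_{L^p}^p\le\eta^{-p}\|S\|_{L^p}^p+2e^{-4p}\|F^*\|_{L^p}^p.
\]
Since $2e^{-4p}\le\frac12\,3^{-p}$ for $p\ge1$, the last term can be absorbed. We obtain $\|F^*\|_{L^p}\le6\eta^{-1}\|S\|_{L^p}$, which is \eqref{eq:Lp}.

For \eqref{eq:Lpn}, apply \eqref{eq:Lp} in $x_k$ to the atoms \eqref{eq:vector}. When $n=2$, these are the two families in the proof of Theorem~\ref{thm:B}. Integrating the $p$th powers in the other variables gives $\|S_{k-1}\|_{L^p}\le24K\sqrt p\,\|S_k\|_{L^p}$ for $k=1,\dots,n$. These $n$ inequalities together prove \eqref{eq:Lpn}.
\end{proof}

\end{document}
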